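\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\link}{\operatorname{link}}

\begin{document}

\title[Links with prescribed fundamental group]
{A short construction of links with\\ prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Since Mumford's work on normal surfaces \cite{Mum}, the fundamental group of
the link has been a basic invariant of a singular point. For the cone over a
smooth projective variety it is a central extension of a K\"ahler group, and
K\"ahler groups obey many constraints \cite{ABC}. Kapovich and Koll\'ar
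discovered that for general isolated singularities only finite presentability
survives.

\begin{thm}[{\cite[Thm.~1]{KK}}]\label{main.thm}
Let $G$ be a finitely presented group. Then
$G\cong\pi_1\bigl(\link(X_G)\bigr)$ for some isolated complex singularity
$(0\in X_G)$ of dimension $3$.
\end{thm}

This note gives a short proof. As in \cite{KK}, the examples can be taken
normal and defined over $\Q$.

Varieties are complex, reduced and possibly reducible. For a closed subvariety
$0\in X\subset\C^N$ we write $\link(X)=\{z\in X:\|z\|=\epsilon\}$, where
$0<\epsilon\ll1$.

The earlier proofs construct a simple normal crossing variety $Z$ with
$\pi_1(Z)\cong G$ and turn it into an exceptional \emph{divisor}. In \cite{KK}
and \cite{Kol13}, $Z$ is glued from blown-up projective spaces following a
Voronoi tessellation, and is then embedded by the method of \cite{Kol11}. The
simplest proof known to us comes from \cite{Kol14}. There $Z$ is obtained from a
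hyperplane arrangement by successive blow-ups. One more blow-up makes its normal
bundle negative, at the cost of singularities in the ambient space, and Artin's
theorem \cite{Art} contracts it. In each version the loops around the components
of $Z$ remain to be killed, which takes a further modification
\cite[Sec.~6]{KK}.

These steps become unnecessary if $Z$ is allowed to have large codimension. Then
$Z$ can be arbitrarily singular, the ambient space is visibly smooth, the
contraction is a projection, and there are no loops around $Z$.

\begin{thm}\label{small.thm}
Let $Z$ be a connected projective variety. There are a smooth irreducible
variety $Y\supset Z$ of dimension $\geq3$, a closed subvariety
$0\in X\subset\C^N$ and a projective morphism $p:Y\to X$ such that
\begin{enumerate}
\item $p^{-1}(0)=Z$, and $Z$ has codimension $\geq2$ in $Y$,
\item $p:Y\setminus Z\to X\setminus\{0\}$ is an isomorphism, and
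\item $\link(X)$ is connected and $\pi_1\bigl(\link(X)\bigr)\cong\pi_1(Z)$.
\end{enumerate}
\end{thm}

If $Z\subset\PP^n$ is defined by forms $f_i$ of degrees $d_i$, then $Y$ is
defined by
$$
f_i(x)=t_{i0}\,x_0^{d_i+1}+\cdots+t_{in}\,x_n^{d_i+1},
$$
where the $t_{ij}$ are new variables of degree $-1$, and $p$ is given by the
products $t_{ij}x_k$. Equations of the shape $f_i=t\,g_i$, with a single new
variable $t$, underlie the constructions of \cite{Kol11,Kol14}. We give each
equation its own $n+1$ variables, which makes $Y$ a bundle of affine spaces over
$\PP^n$. For the single equation $1=\sum_jt_jx_j$ this bundle is Jouanolou's
device \cite{Jou}.

Theorem \ref{small.thm} is proved in Section \ref{sec.small}. The other two steps
are known, and we include their short proofs. First, $G$ is the fundamental group
of a union of coordinate subspaces of $\PP^n$ (Section \ref{sec.coord}). This is
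a weak form of a theorem of Simpson \cite[Thm.~12.1]{Sim}, who also starts from a
simplicial complex and obtains an irreducible variety. Second, Hamm's local
Lefschetz theorem lowers the dimension to $3$ (Section \ref{sec.lef}). That this
reduces Theorem \ref{main.thm} to finding isolated examples in high dimension was
pointed out by Koll\'ar \cite[after Thm.~3]{Kol13}.

Normal crossing surfaces, which were the input of the original proof
\cite[Thm.~2]{KK}, now come out as a consequence. In Section \ref{sec.snc} we
deduce the following, where $D(E)$ denotes the dual complex of $E$.

\begin{cor}\label{snc.cor}
One can choose $X_G$ and a resolution of it whose exceptional set $E$ is a
projective simple normal crossing surface with
$$
G\cong\pi_1\bigl(\link(X_G)\bigr)\cong\pi_1(E)\cong\pi_1\bigl(D(E)\bigr).
$$
\end{cor}

The divisorial constructions also give results that we do not address: they
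produce rational singularities \cite[Sec.~7]{KK} and prescribe $D(E)$ up to
isomorphism \cite{Kol14}.

\section{Unions of coordinate subspaces}\label{sec.coord}

\begin{defn}
Let $K$ be a finite simplicial complex with vertices $0,\dots,n$. Its
\emph{Stanley--Reisner variety} is
$$
Z_K:=\bigl\{(x_0:\dots:x_n)\in\PP^n\ :\ \{j:x_j\neq0\}
\text{ is a simplex of }K\bigr\}.
$$
It is a union of coordinate subspaces, one for each simplex. Barycentric
coordinates identify $|K|$ with the set of points of $Z_K$ that have nonnegative
real coordinates.
\end{defn}

\begin{lem}\label{coord.lem}
If $K$ is connected, then so is $Z_K$, and $\pi_1(|K|)\to\pi_1(Z_K)$ is an
isomorphism.
\end{lem}

\begin{proof}
The map $x\mapsto|x|:=(|x_0|:\dots:|x_n|)$ retracts $Z_K$ onto $|K|$, which gives
injectivity. Rotating the coordinates joins any $x\in Z_K$ to $|x|$ by a path
$\alpha_x$ along which the set of nonzero coordinates is constant. In particular
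$Z_K$ is connected.

The open sets $Z_j:=Z_K\cap(x_j\neq0)$ cover $Z_K$. Each is star-shaped about the
origin of the chart $(x_j=1)\cong\C^n$, hence contractible. Moreover
$Z_j\cap|K|$ is the open star of the vertex $j$, hence path connected.

Cut a loop in $Z_K$, based in $|K|$, into arcs each lying in some $Z_j$. After
inserting $\alpha_x$ and its reverse at every cut point $x$, we may assume that
the ends of the arcs lie in $|K|$. An arc in $Z_j$ is then homotopic, with fixed
ends, to an arc in $Z_j\cap|K|$. This gives surjectivity.
\end{proof}

\section{Affine bundles and small contractions}\label{sec.small}

\begin{say}[Neighborhoods]\label{nbhd.say}
We use the following standard consequence of semialgebraic triangulation and
local triviality; see \cite[Chap.~9]{BCR} or \cite{Dur}. Let $M$ be a
semialgebraic set and $\rho:M\to[0,\infty)$ a proper, continuous, semialgebraic
function. Then for all small $\delta>0$ the inclusions
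$$
\rho^{-1}(0)\subset\rho^{-1}[0,\delta]
\quad\text{and}\quad
\rho^{-1}(\delta)\subset\rho^{-1}(0,\delta]
$$
are homotopy equivalences. If $M$ and $\rho$ are smooth, then all small
$\delta>0$ are regular values of $\rho$.
\end{say}

\begin{proof}[Proof of Theorem \ref{small.thm}]
Write $Z=(f_1=\dots=f_m=0)\subset\PP^n$, where $f_i$ is a form of degree $d_i$.
Enlarging $\PP^n$ and repeating an equation if necessary, we may assume that
$n\geq1$ and $m\geq2$.

Let $\C^N$ be the space of tuples $v=(v_{ij})$ of vectors $v_{ij}\in\C^{n+1}$,
indexed by $1\leq i\leq m$ and $0\leq j\leq n$. Consider the closed subvariety
$$
T:=\bigl\{(x,v):\text{every $v_{ij}$ lies on the line $x$}\bigr\}
\subset\PP^n\times\C^N.
$$
Given homogeneous coordinates of $x$, we can write
$v_{ij}=t_{ij}\cdot(x_0,\dots,x_n)$ with unique $t_{ij}\in\C$. Define
$Y\subset T$ by
\begin{equation}\label{Y.eq}
f_i(x)=\sum_{j=0}^n t_{ij}\,x_j^{d_i+1}\qquad(i=1,\dots,m).\tag{$*$}
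\end{equation}
Multiplying the coordinates of $x$ by $c\in\C^*$ divides the $t_{ij}$ by $c$, so
it multiplies both sides of \eqref{Y.eq} by $c^{d_i}$. Thus $Y$ is a well defined
closed subvariety of $\PP^n\times\C^N$. The projection $p:Y\to\C^N$ is therefore
projective, and $X:=p(Y)$ is a closed subvariety.

Over the chart $(x_k=1)$, the $x_j$ with $j\neq k$ and all the $t_{ij}$ are
coordinates on $T$, and \eqref{Y.eq} reads
$$
t_{ik}=f_i(x)-\sum_{j\neq k}t_{ij}\,x_j^{d_i+1}\qquad(i=1,\dots,m).
$$
This part of $Y$ is a graph, isomorphic to $\C^n\times\C^{mn}$. Hence $Y$ is a
$\C^{mn}$-bundle over $\PP^n$. It is smooth and irreducible of dimension
$n+mn\geq3$.

Setting $t=0$ in \eqref{Y.eq} gives $p^{-1}(0)=Z$, which has codimension
$\geq mn\geq2$. This proves (1). On the open subset $(v_{ij}\neq0)$ of $X$, the
morphism $v\mapsto([v_{ij}],v)$ is inverse to $p$. This proves (2).

For (3), apply (\ref{nbhd.say}) to $\rho=\|p\|^2$ on $Y$. The set
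$U:=\rho^{-1}[0,\epsilon^2]$ is a manifold containing $Z$ in its interior, and
(2) identifies its boundary with $\link(X)$. Of the three inclusions
$$
\link(X)\ \subset\ U\setminus Z\ \subset\ U\ \supset\ Z,
$$
the outer two are homotopy equivalences. The closed set $Z$ is a finite union of
submanifolds of real codimension $\geq4$, so by transversality paths and
homotopies of paths can be pushed off it. Thus the middle inclusion is bijective
on $\pi_0$ and $\pi_1$.
\end{proof}

\begin{exmp}
If $K$ is the boundary of a square, then $Z_K=(x_0x_2=x_1x_3=0)$ is a cycle of
four lines in $\PP^3$, and $Y$ is given by
$$
x_0x_2=\textstyle\sum_j t_{1j}\,x_j^3,\qquad x_1x_3=\sum_j t_{2j}\,x_j^3.
$$
We get a $9$-dimensional isolated singularity in $\C^{32}$ whose link has
fundamental group $\Z$.
\end{exmp}

\section{Hyperplane sections of links}\label{sec.lef}

The next statement is a special case of the local Lefschetz theorem of Hamm
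\cite{Ham}; see also \cite[Part~II]{GM}. We recall the classical argument, which
follows \cite{AF} and \cite[\S5]{Mil68}.

\begin{lem}\label{lef.lem}
Let $0\in X\subset\C^N$ be a closed subvariety of pure dimension $d\geq4$ that is
smooth outside $0$ and has connected link $L$. Let $H=(h=0)$ be a hyperplane
through $0$. Then, for $\epsilon$ small enough, $L\cap H$ is connected and
$\pi_1(L\cap H)\to\pi_1(L)$ is an isomorphism.
\end{lem}

\begin{proof}
Consider the functions $\phi:=\log|h|^2$ and $r:=\|z\|^2$ on the manifold
$X\setminus H$. The set $S\subset X\setminus H$ of points where
$d\phi=\lambda\,dr$ for some $\lambda\leq0$ is semialgebraic. If $0$ were in its
closure, the curve selection lemma \cite[\S3]{Mil68} would give a real analytic
arc $\gamma$ with $\gamma(0)=0$ and $\gamma(s)\in S$ for $s>0$. The analytic
functions $|h(\gamma(s))|^2$ and $\|\gamma(s)\|^2$ vanish at $s=0$ and are
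positive for $s>0$. So both have positive derivative for small $s>0$,
contradicting $\lambda\leq0$. We may therefore assume that $L\cap S=\emptyset$.

Let $z$ be a critical point of $\phi$ on $L\setminus H$. Then
$d\phi=\lambda\,dr$ on $T_zX$ with $\lambda>0$. Let $Q$ be the Hessian of
$\phi-\lambda r$ on $T_zX$. Its restriction to $T_zL$ is the Hessian of
$\phi|_L$. Since $\phi$ is harmonic on holomorphic discs, taking the Laplacian
along a disc with tangent vector $w$ gives
$$
Q(w)+Q(iw)=-4\lambda\|w\|^2.
$$
The complex subspace $T_zL\cap iT_zL$ has real dimension $2d-2$. Write it as a
sum of real subspaces $P_-\oplus P_+$, with $Q$ negative definite on $P_-$ and
$Q\geq0$ on $P_+$. By the formula, $Q$ is also negative definite on $iP_+$. One
of $P_-$ and $iP_+$ has dimension $\geq d-1$, so $z$ has index $\geq d-1\geq3$.

By (\ref{nbhd.say}), there is a regular value $\delta>0$ of $|h|^2$ on $L$ such
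that the inclusion of $L\cap H$ in $A:=L\cap(|h|^2\leq\delta)$ is a homotopy
equivalence. On the compact manifold $L\cap(|h|^2\geq\delta)$, perturb $\phi$
away from the boundary to a Morse function. If the perturbation is $C^2$-small,
all critical points still have index $\geq3$ \cite[\S22]{Mil63}. Thus, up to
homotopy, $L$ is obtained from $A$ by attaching cells of dimension $\geq3$. Such
cells change neither $\pi_0$ nor $\pi_1$.
\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{sec.proof}

Triangulate a presentation complex of $G$ to get a finite, connected simplicial
complex $K$ with $\pi_1(|K|)\cong G$. Apply Theorem \ref{small.thm} to $Z=Z_K$.
We obtain an irreducible variety $0\in X\subset\C^N$ of dimension $d\geq3$,
smooth outside $0$. Its link is connected and, by Lemma \ref{coord.lem}, has
fundamental group $G$.

Suppose that $d\geq4$. The hyperplanes through $0$ have no base point on
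$X\setminus\{0\}$. By Bertini's theorem, for a general such $H$ the variety
$X\cap H$ has pure dimension $d-1$ and is smooth outside $0$. By Lemma
\ref{lef.lem} its link is again connected with fundamental group $G$. After $d-3$
such cuts we reach the required $X_G$. \qed

\begin{rem}
(1) The origin is a singular point of $X_G$ whenever $G\neq1$. For $G=1$ one can
also take the ordinary double point, whose link is $S^2\times S^3$.

(2) Since the link is connected, the normalization of $X_G$ has only one point
over $0$, and it is an isomorphism elsewhere. It is thus a homeomorphism, so we
may replace $X_G$ by a normal singularity.

(3) The variety $Z_K$ is defined by monomials, so $X$ is defined over $\Q$.
Rational hyperplanes are Zariski dense among the hyperplanes through $0$, so
$X_G$ can be defined over $\Q$ as well.
\end{rem}

\section{Resolutions and simple normal crossing surfaces}\label{sec.snc}

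\begin{proof}[Proof of Corollary \ref{snc.cor}]
Let $Z=Z_K$ and $X_G\subset X$ be as in Section \ref{sec.proof}, and let
$U\subset Y$ be as in Section \ref{sec.small}. Let $Y_G\subset Y$ be the closure
of $p^{-1}(X_G\setminus\{0\})$. By Hironaka's theorem \cite{Hir} there is a
projective resolution $\mu:W\to Y_G$, an isomorphism over $Y_G\setminus Z$, such
that $E:=\mu^{-1}(Z)$ is a simple normal crossing divisor. Then $p\circ\mu$
resolves $X_G$, and its exceptional set is the projective surface $E$.

Set $V:=\mu^{-1}(U)$. By (\ref{nbhd.say}), the inclusions $E\subset V$ and
$\link(X_G)\subset V\setminus E$ are homotopy equivalences. Consider
$$
\pi_1\bigl(\link(X_G)\bigr)\longrightarrow\pi_1(V)
\stackrel{\mu_*}{\longrightarrow}\pi_1(U).
$$
The first map is onto, because $E$ has real codimension $2$ in the manifold $V$.
The composite is induced by the inclusions $\link(X_G)\subset\link(X)\subset U$,
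so it is an isomorphism. Hence both maps are isomorphisms, and so is
$\mu_*:\pi_1(E)\to\pi_1(Z)\cong G$.

An irreducible component $E_i$ of $E$ is mapped by $\mu$ into one of the
projective spaces that make up $Z$. These are simply connected, so
$\pi_1(E_i)\to\pi_1(E)$ is trivial. Every covering space of $E$ is therefore
trivial over each $E_i$. It is thus described by a set for each component and a
bijection for each double curve, subject to a cocycle condition at each triple
point. The same data describe the covering spaces of $D(E)$, whose vertices,
edges and triangles are the components, double curves and triple points of $E$.
Hence $\pi_1(E)\cong\pi_1\bigl(D(E)\bigr)$.
\end{proof}

\begin{thebibliography}{ABCKT96}

\bibitem[ABCKT96]{ABC}
J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick and D.~Toledo,
\emph{Fundamental groups of compact K\"ahler manifolds},
Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

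\bibitem[AF59]{AF}
A.~Andreotti and T.~Frankel, \emph{The Lefschetz theorem on hyperplane sections},
Ann. of Math. \textbf{69} (1959), 713--717.

\bibitem[Art70]{Art}
M.~Artin, \emph{Algebraization of formal moduli II. Existence of modifications},
Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem[Dur83]{Dur}
A.~H.~Durfee, \emph{Neighborhoods of algebraic sets},
Trans. Amer. Math. Soc. \textbf{276} (1983), 517--530.

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Ham71]{Ham}
H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume},
Math. Ann. \textbf{191} (1971), 235--252.

\bibitem[Hir64]{Hir}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

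\bibitem[Jou73]{Jou}
J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie
alg\'ebrique}, Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer,
1973, 293--316.

\bibitem[KK14]{KK}
M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated
singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952. Numbering as in
arXiv:1109.4047.

\bibitem[Kol11]{Kol11}
J.~Koll\'ar, \emph{New examples of terminal and log canonical singularities},
arXiv:1107.2864.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Links of complex analytic singularities},
Surv. Differ. Geom. \textbf{18} (2013), 157--193; arXiv:1209.1754.

\bibitem[Kol14]{Kol14}
J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual
complex}, Algebr. Geom. \textbf{1} (2014), 57--68; arXiv:1301.1089.

\bibitem[Mil63]{Mil63}
J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton Univ. Press,
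1963.

\bibitem[Mil68]{Mil68}
J.~Milnor, \emph{Singular points of complex hypersurfaces},
Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem[Mum61]{Mum}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface
and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[Sim11]{Sim}
C.~Simpson, \emph{Local systems on proper algebraic $V$-manifolds},
Pure Appl. Math. Q. \textbf{7} (2011), 1675--1759; arXiv:1010.3363.

\end{thebibliography}

\end{document}
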